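\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathsf U}
\newcommand{\D}{\mathsf D}
\newcommand{\id}{\mathbf 1}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\nes}{ne}
\DeclareMathOperator{\type}{type}

\title[The unique reduced tiling bijection]{The unique reduced tiling bijection between overhang paths and Brauer diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marsh and Martin obtained a bijection from overhang paths to Brauer diagrams, extending the Dyck path/Temperley--Lieb bijection, by filling the region under a path with cup-cap and crossing tiles. Their fillings are in general not reduced. We give a local rule that yields a tiling bijection with only reduced fillings, and we prove that there is no other such tiling bijection. It extends the Temperley--Lieb bijection, and it lets one read the numbers of crossings and nestings from the path. It is also the only tiling bijection that still gives a basis of the Brauer module whenever multiples of the cup-cap tile are added to its crossing tiles. Finally, we classify all bijections that can be defined by tilings. In particular, those of Rubey and Poznanovi\'c cannot.
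\end{abstract}

\maketitle

\section{Introduction}

\subsection{Paths, diagrams and fillings}
Let $J_n$ be the set of \emph{Brauer diagrams} of degree $n$, that is, perfect matchings of $[2n]=\{1,\dots,2n\}$. An arc $(a,b)$ with $a<b$ has \emph{opener} $a$ and \emph{closer} $b$. Arcs $(a,b)$ and $(c,d)$ \emph{cross} if $a<c<b<d$ and \emph{nest} if $a<c<d<b$. We write $\cro(M)$ and $\nes(M)$ for the numbers of crossing and nesting pairs in $M$. The \emph{type} of $M$ is the Dyck word with $\U$ at the openers and $\D$ at the closers.

An \emph{overhang path} of degree $n$ is a self-avoiding path in the closed first quadrant from $(0,0)$ to $(2n,0)$. It uses up-steps $(1,1)$, down-steps $(1,-1)$ and overhang steps $(-1,1)$. Let $\G_n$ be the set of these paths. Only up-steps change the sum of the coordinates, so there are $n$ of them. The $k$th ends at an abscissa $i_k\in[2k-1]$. These numbers are arbitrary and determine the path, and we write $p=(i_1,\dots,i_n)$. Thus $|\G_n|=(2n-1)!!=|J_n|$. The Dyck paths are those with $i_1<\dots<i_n$.

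As in \cite{MM}, the region under $p$ consists of $n$ half-diamonds along the horizontal axis and $n$ strips of diamonds. \emph{Strip $k$} runs north-west from the $k$th half-diamond to the $k$th up-step. Its diamonds are denoted $\langle k,x\rangle$, for $i_k\le x\le 2k-2$, where $\langle k,x\rangle$ has centre $(x,2k-1-x)$. The four sides of a diamond can be paired in three ways:
\[
\begin{array}{cll}
e&\text{(cup-cap)}&\text{SW--SE and NW--NE},\\
s&\text{(crossing)}&\text{SW--NE and SE--NW},\\
\id&\text{(identity)}&\text{SW--NW and SE--NE}.
\end{array}
\]
A \emph{filling} of $p$ puts $e$ or $s$ in each diamond. These are the two tiles used under the path in \cite{MM}. An \emph{extended filling} may also use $\id$. Each half-diamond carries a cup, and outside the region the strands run vertically. Reading the connections at the top and discarding closed loops, we obtain from an extended filling $F$ a diagram $[F]\in J_n$.

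Strands whose ends interlace must meet, so
\begin{equation}\label{eq:cr}
\cro([F])\le \text{the number of $s$ tiles in }F .
\end{equation}
A filling is \emph{reduced} if equality holds. Equivalently, no strand crosses itself and no two strands cross twice. A \emph{tiling bijection} is a choice of a filling $F(p)$ for each $p\in\G_n$ such that $p\mapsto[F(p)]$ is a bijection $\G_n\to J_n$.

\subsection{Previous results}
Filling Dyck paths with $e$ gives the classical bijection onto the noncrossing (Temperley--Lieb) diagrams. The \emph{root} of an overhang path is the largest Dyck path below it. The main theorem of Marsh and Martin \cite{MM} says that putting $e$ under the root and $s$ elsewhere is a tiling bijection. They also note that putting $s$ everywhere gives a bijection $\sigma$, which does not extend the classical one. They point out that their fillings are in general not reduced, and they identify this as the difficulty in finding the inverse map. To my knowledge these are the only two tiling bijections $\G_n\to J_n$ in the literature.

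Rubey \cite{R} and Poznanovi\'c \cite{P} constructed bijections $\G_n\to J_n$ that take the number of overhang steps to the number of nestings. Marsh and Martin remark that they do not know how to define Rubey's bijection by tilings.

There are also type-preserving involutions of $J_n$ that exchange $\cro$ and $\nes$ \cite{dMV,KZ}, or exchange the sizes of the largest crossing and the largest nesting \cite{CDDSY}. Matchings are in bijection with Dyck tilings \cite{Kim,KMPW}, from which Kenyon and Wilson \cite{KW} draw reduced strand diagrams. A Dyck tiling consists of two Dyck paths together with a ribbon tiling between them, so this is a different model from the one above.

\subsection{New results}
From the midpoint of each up-step of $p$, send a ray vertically upwards. Whenever the ray hits a diamond, necessarily on its SW side, it passes through to the NE side and continues upwards. Call a diamond \emph{shaded} if a ray passes through it.

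Here is the same definition in terms of words. For a Dyck word $W$ of length $2k-2$ and $i\in[2k-1]$, let $W^{(i)}$ be obtained by inserting $\U$ as the $i$th letter and appending $\D$. Put
\[
W_0=\varnothing,\qquad W_k=W_{k-1}^{(i_k)},\qquad W(p)=W_n .
\]
The letters $\U$ of $W_k$ mark the positions of the rays just above strip $k$. So \emph{$\langle k,x\rangle$ is shaded if and only if the $x$th letter of $W_{k-1}$ is $\U$.} A Dyck path has no shaded diamonds, and $W(p)$ is then its own step word.

\begin{theorem}\label{thm:main}
Let $R(p)$ be the filling with $s$ in the shaded diamonds and $e$ in the others, and put $\Theta(p)=[R(p)]$.
\begin{enumerate}
\item[(a)] $\Theta:\G_n\to J_n$ is a bijection extending the classical one, and $\type\Theta(p)=W(p)$.
\item[(b)] Every $R(p)$ is reduced. If $M=\Theta(p)$, then $p$ has exactly $\cro(M)$ shaded diamonds and $\cro(M)+\nes(M)$ unshaded diamonds.
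\item[(c)] Every tiling bijection has $s$ in every shaded diamond of every path. For each $n$, $R$ is the only tiling bijection all of whose fillings are reduced.
\end{enumerate}
\end{theorem}

Part (c) does not assume a local rule, compatibility between different $n$, or any condition on Dyck paths. On average, the Marsh--Martin filling uses asymptotically three times as many crossing tiles as $R$ (Corollary~\ref{cor:three}).

\begin{theorem}[Classification]\label{thm:class}
For a bijection $B:\G_n\to J_n$ the following are equivalent.
\begin{enumerate}
\item[(i)] For every $p$, the diagram $B(p)$ comes from a filling of $p$.
\item[(ii)] For every $p$, the diagram $B(p)$ comes from an extended filling of $p$.
\item[(iii)] For every $p$, $\type B(p)=W(p)$.
\end{enumerate}
\end{theorem}

It follows that the bijections of Rubey and Poznanovi\'c cannot be defined by tilings (Corollary~\ref{cor:rubey}). The next theorem contains Theorem~\ref{thm:main}(a) and the main theorem of \cite{MM} as special cases. Its proof does not use their result.

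\begin{theorem}[An explicit family]\label{thm:family}
For each nonempty Dyck word $W$, choose any set $S(W)$ of positions of letters $\D$ that includes the last position. Put $e$ in $\langle k,x\rangle$ if $x+1\in S(W_k)$, and $s$ otherwise. This is a tiling bijection, and it sends $p$ to a diagram of type $W(p)$. In particular:
\begin{itemize}
\item taking only the last $\D$ gives $\sigma$;
\item taking the final run of $\D$'s gives the Marsh--Martin bijection;
\item taking all the $\D$'s gives $\Theta$.
\end{itemize}
\end{theorem}

The motivation in \cite{MM} comes from path bases of modules, so we also consider tiles that are linear combinations. Let $K$ be a commutative ring and $\delta\in K$. The free module $KJ_n$ is the standard module of the Brauer algebra $B_{2n}(\delta)$ indexed by the empty partition. A \emph{weighted filling} puts a combination $a\id+bs+ce$, with $a,b,c\in K$, in each diamond. Expanding multilinearly, with a factor $\delta$ for each closed loop, gives a vector in $KJ_n$. The weights may depend arbitrarily on the path and on the diamond.

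\begin{theorem}[Weighted tiles]\label{thm:basis}
\leavevmode
\begin{enumerate}
\item[(a)] For each $p\in\G_n$ choose a weighted filling in which $b$ is a unit on shaded diamonds, while $b=0$ and $c$ is a unit on unshaded diamonds. The resulting vectors form a basis of $KJ_n$, triangular with respect to the basis $(\Theta(p))_p$.
\item[(b)] Let $K$ be a field and let $F\ne R$ be a tiling bijection. Then the tiles $s$ of $F$ can be replaced by tiles of the form $s+ce$ so that the resulting vectors are linearly dependent.
\end{enumerate}
\end{theorem}

As a map of sets, $\Theta$ turns out to be $\sigma$ followed by the mirror image of the involution of \cite{dMV,KZ}; see the end of Section~\ref{sec:explicit}. So I claim no new equidistribution of statistics on matchings. What is new is the realisation by reduced tilings, its uniqueness, and Theorems~\ref{thm:class}--\ref{thm:basis}.

\subsection*{Example}
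Here is $\Theta(1,i_2,i_3)$ for $n=3$.
\[
\begin{array}{c|ccccc}
 &i_3=5&i_3=4&i_3=3&i_3=2&i_3=1\\ \hline
i_2=3&12|34|56&12|36|45&12|35|46&15|23|46&13|25|46\\
i_2=2&14|23|56&16|23|45&16|25|34&16|24|35&14|26|35\\
i_2=1&13|24|56&13|26|45&15|26|34&15|24|36&14|25|36
\end{array}
\]
The path $(1,3,1)$ has four diamonds, all in strip 3. From left to right, Marsh and Martin fill them with $s,s,s,e$. This uses three crossing tiles to draw $15|23|46$, which has one crossing. Our filling is $s,e,s,e$. It draws $13|25|46$, which has two crossings.

\section{The effect of one strip}

Position $x$ is the vertical line with abscissa $x-\frac12$, so $\langle k,x\rangle$ acts on positions $x$ and $x+1$. In this diamond the tile $s$ acts on matchings by the map $s_x$ that exchanges the points $x$ and $x+1$. The tile $e$ acts by the map $e_x$ that replaces the arcs $\{x,a\},\{x+1,b\}$ by $\{x,x+1\},\{a,b\}$. If $\{x,x+1\}$ is already an arc, $e_x$ leaves the matching unchanged and creates a loop.

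The first $k$ strips of an extended filling $F$ produce a diagram $M_k\in J_k$. We have $M_0=\varnothing$, $M_n=[F]$ and
\begin{equation}\label{eq:strip}
M_k=g_{i_k}g_{i_k+1}\cdots g_{2k-2}\bigl(M_{k-1}\cup\{(2k-1,2k)\}\bigr),
\end{equation}
where $g_x\in\{e_x,s_x,\id\}$ is the tile in $\langle k,x\rangle$. The rightmost factor acts first.

For a Dyck word $W$, let $h_W(y)$ be the number of $\U$'s minus the number of $\D$'s among its first $y$ letters. Write $W\le W'$ if $h_W\le h_{W'}$ pointwise. For a matching $M$ put $h_M=h_{\type M}$. Then $h_M(y)$ is the number of arcs $(a,b)$ with $a\le y<b$. If $W$ has length $2k-2$, then
\begin{equation}\label{eq:height}
h_{W^{(i)}}(y)=
\begin{cases}
h_W(y),&0\le y<i,\\
h_W(y-1)+1,&i\le y\le 2k-1.
\end{cases}
\end{equation}

Let $M\in J_{k-1}$, $i\in[2k-1]$ and $E\subseteq\{i,\dots,2k-2\}$. Write $T(M,i,E)$ for the right side of \eqref{eq:strip} when $M_{k-1}=M$, $i_k=i$, $g_x=e_x$ for $x\in E$, and $g_x=s_x$ for $x\notin E$.

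\begin{lemma}\label{lem:strip}
Let $m_1<\dots<m_l=2k$ be the elements of $\{x+1:x\in E\}\cup\{2k\}$. Then $T(M,i,E)$ is obtained from $M$ as follows.
\begin{enumerate}
\item Relabel each point $x\ge i$ as $x+1$, leaving $i$ and $2k$ vacant.
\item For all $j<l$ simultaneously, move the endpoint at $m_j$ to $m_{j+1}$.
\item Add the arc $(i,m_1)$.
\end{enumerate}
No loop is created. If $E$ consists of closers of $M$, then $T(M,i,E)$ has type $(\type M)^{(i)}$.
\end{lemma}

\begin{proof}
Points $x<i$ do not meet the strip. For $x\ge i$, the SW side of $\langle k,x\rangle$ is attached to the old point $x$, and its NE side to the new point $x+1$. The north-west end of the strip is attached to the new point $i$. The south-east end is attached, through the cup, to the new point $2k$.

If $x\notin E$, the strand from the old point $x$ crosses the strip to $x+1$. If $x=m_j-1\in E$, it turns south-east and runs along the strip until it meets the next $e$ tile or the cup. It leaves there, at $m_{j+1}$. In the same way, the strand from the new point $i$ runs south-east and leaves at $m_1$. These routes use every piece of strand in the strip, and none joins two old points. So there is no loop.

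If $E$ consists of closers, step (2) only moves closers to the right, so they remain closers. The openers of the result are therefore the relabelled old openers together with $i$.
\end{proof}

\section{The explicit bijections}\label{sec:explicit}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Define $\beta_k:J_{k-1}\times[2k-1]\to J_k$ as follows. Given $(M,i)$, put
\[
W'=(\type M)^{(i)},\qquad E=\{x: i\le x\le 2k-2,\ x+1\in S(W')\},\qquad \beta_k(M,i)=T(M,i,E).
\]
For $i\le x\le 2k-2$, letter $x+1$ of $W'$ is letter $x$ of $\type M$. So $E$ consists of closers, and $\beta_k(M,i)$ has type $W'$ by Lemma~\ref{lem:strip}. By induction, the filling in the theorem satisfies $M_k=\beta_k(M_{k-1},i_k)$ and $\type M_k=W_k$. It remains to show that each $\beta_k$ is bijective. Since $|J_k|=(2k-1)|J_{k-1}|$, injectivity suffices.

Let $M'=\beta_k(M,i)$. The set $S=S(\type M')$ is determined by $M'$. The numbers $m_1<\dots<m_l$ of Lemma~\ref{lem:strip} are exactly the elements of $S$ greater than $i$. Call $m\in S$ \emph{short} if no element of $S$ lies strictly between $m$ and its partner in $M'$. The point $m_1$ is short, because its partner is $i$. For $1\le j<l$, the partner of $m_{j+1}$ is the opener of an arc that closed at $m_j$ before step (2). That opener lies to the left of $m_j$, so $m_{j+1}$ is not short.

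Hence $m_1$ is the largest short element of $S$, and $i$ is its partner. We can now undo the three steps of Lemma~\ref{lem:strip} and recover $M$. Thus $\beta_k$ is injective.

It remains to identify the three special cases. The first and third are immediate from the definitions. For the second, let $r_k=2k-1-i_k$ be the length of strip $k$. Dyck paths are characterised by $r_k\le r_{k-1}+1$ for all $k\ge2$. So the strip lengths $t_k$ of the root satisfy
\begin{equation}\label{eq:root}
t_1=0,\qquad t_k=\min(r_k,t_{k-1}+1)=\min_{0\le j<k}(r_{k-j}+j).
\end{equation}
Let $d_k$ be the length of the final run of $\D$'s in $W_k$. Then $d_1=1$ and $d_k=\min(r_k,d_{k-1})+1$, so $d_k=t_k+1$. The rule therefore puts $e$ in exactly the lowest $t_k$ diamonds of strip $k$. These are the diamonds under the root.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Part (a) follows from Theorem~\ref{thm:family}, since Dyck paths have no shaded diamonds.

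For (b), say that an arc \emph{covers} a point lying strictly between its ends. For an opener $a$, let $c(a)$ be the number of arcs that cover $a$ and close before the arc of $a$ does. Then $\cro=\sum_a c(a)$.

Apply Lemma~\ref{lem:strip} to strip $k$ of $R(p)$, with $i=i_k$. Step (1) does not change the numbers $c(a)$. After it, $m_1,\dots,m_{l-1}$ are \emph{all} the closers to the right of $i$. So steps (2) and (3) fix the old openers and preserve the relative order of the old closers. Consider an opener $a$ of $M_k$.
\begin{itemize}
\item If $a<i$, the set of arcs covering $a$ is unchanged, and so is $c(a)$.
\item If $a=i$, then $c(a)=0$, since no closer lies between $i$ and $m_1$.
\item If $a>i$, let $j$ be least with $m_j>a$. Every arc that covered $a$ still does. Exactly one further arc covers $a$, namely the one now closing at $m_j$. This is the new arc if $j=1$, and otherwise the arc that closed at $m_{j-1}$. The arc of $a$ closed at $m_j$ or later, so it now closes after $m_j$. Hence $c(a)$ increases by exactly one.
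\end{itemize}
So $\cro(M_k)-\cro(M_{k-1})$ is the number of $\U$'s of $W_{k-1}$ in positions $\ge i$. This is the number of shaded diamonds in strip $k$. Summing over $k$ shows that $\cro\Theta(p)$ is the number of shaded diamonds. In particular, $R(p)$ is reduced.

An arc covering an opener $a$ either crosses or nests with the arc of $a$, and each crossing or nesting pair arises once in this way. Thus every matching $M$ of type $W$ satisfies
\begin{equation}\label{eq:area}
\cro(M)+\nes(M)=A(W):=\sum_{a} h_W(a-1),
\end{equation}
where $a$ runs over the positions of the $\U$'s. By \eqref{eq:height}, $A(W^{(i)})-A(W)$ equals $h_W(i-1)$ plus the number of $\U$'s of $W$ in positions $\ge i$. Since $W$ ends at height $0$, this is the number of $\D$'s of $W$ in positions $\ge i$. Hence $A(W_k)-A(W_{k-1})$ is the number of unshaded diamonds in strip $k$. Summing over $k$ completes the proof.
\end{proof}

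The inverse of $\Theta$ is simple. In $M_k$, find the last closer that is separated from its partner only by openers, possibly none. The partner is $i_k$. Delete this arc, move each later closer back to the preceding closer position, and relabel. The result is $M_{k-1}$.

The recursion for $c(a)$ in the proof above is to insert a $0$ and add $1$ to all later entries. The number of arcs nesting over the arc of $a$ in $\sigma(p)$ obeys the same recursion; compare \cite[Section 3]{KMPW}. This gives the relation with the involution of \cite{dMV,KZ} mentioned in the introduction. We do not use that relation.

\section{Classification and uniqueness}

\begin{lemma}\label{lem:rigid}
Let $F$ be an extended filling of $p$. Then $\type[F]\le W(p)$. If equality holds, then every $e$ tile of $F$ lies in an unshaded diamond and every $\id$ tile lies in a shaded diamond.
\end{lemma}

\begin{proof}
We first show:
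\begin{equation}\label{eq:mono}
\text{applying $\id$, $s_x$ or $e_x$ to a matching does not increase $h(y)$ for $y\ne x$.}
\end{equation}
The points $x$ and $x+1$ lie on the same side of the cut between $y$ and $y+1$. This settles the case of $s_x$. For $e_x$, the new arc $\{x,x+1\}$ does not cross the cut, and the new arc $\{a,b\}$ crosses it only if $\{x,a\}$ or $\{x+1,b\}$ did.

Write $h_k=h_{M_k}$ and $H_k=h_{W_k}$. Fix $k$ and put $i=i_k$. We claim that
\begin{equation}\label{eq:bound}
h_k(y)\le
\begin{cases}
h_{k-1}(y),&0\le y<i,\\
h_{k-1}(y-1)+1,&i\le y\le 2k-1.
\end{cases}
\end{equation}
The case $y<i$ follows from \eqref{eq:mono}, and for $y=2k-1$ both sides equal $1$. Let $i\le y\le 2k-2$. Just after $g_y$ acts in \eqref{eq:strip}, only tiles of index $\ge y$ have acted. By \eqref{eq:mono}, the height at $y-1$ is then at most $h_{k-1}(y-1)$. So the height at $y$ is at most $h_{k-1}(y-1)+1$. The remaining tiles have index $<y$ and do not increase it. This proves \eqref{eq:bound}.

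Comparing \eqref{eq:bound} with \eqref{eq:height} gives $h_k\le H_k$ by induction. Moreover, every value $h_{k-1}(z)$ with $0\le z\le 2k-2$ occurs on the right of \eqref{eq:bound}. So $h_{k-1}\ne H_{k-1}$ implies $h_k\ne H_k$.

Now suppose $\type[F]=W(p)$. Then $h_k=H_k$ for every $k$. Suppose $\langle k,x\rangle$ carries $e$. Just after this tile acts, $x$ and $x+1$ are joined, so the heights at $x+1$ and $x-1$ are equal. By \eqref{eq:height} and \eqref{eq:mono},
\[
H_{k-1}(x)+1=H_k(x+1)\le H_{k-1}(x-1).
\]
So letter $x$ of $W_{k-1}$ is $\D$, and the diamond is unshaded. If instead $\langle k,x\rangle$ carries $\id$, no tile of strip $k$ increases the height at $x$. Then
\[
H_{k-1}(x-1)+1=H_k(x)\le H_{k-1}(x).
\]
So letter $x$ of $W_{k-1}$ is $\U$, and the diamond is shaded.
\end{proof}

\begin{lemma}\label{lem:realise}
Every diagram of type $W(p)$ comes from a filling of $p$.
\end{lemma}

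\begin{proof}
By induction on the number of strips, it suffices to prove the following. If $M'\in J_k$ has type $W^{(i)}$, then $M'=T(M,i,E)$ for some $M$ of type $W$ and some $E$.

The point $i$ is an opener of $M'$. Let $m_1$ be its partner. Suppose a closer $m_j$ with $i<m_j<2k$ has been chosen. By \eqref{eq:height} we have $h_{M'}(m_j)\ge1$. As $m_j$ is a closer, some arc opens before $m_j$ and closes after it. Let $m_{j+1}$ be the closer of such an arc. This process ends with $m_l=2k$.

Delete the arc $(i,m_1)$, and move the endpoint at $m_{j+1}$ back to $m_j$ for all $j<l$. By the choice of $m_{j+1}$, each moved endpoint is still a closer. Now relabel each point $x>i$ as $x-1$. The resulting matching $M$ has type $W$. By Lemma~\ref{lem:strip}, $M'=T(M,i,\{m_1-1,\dots,m_{l-1}-1\})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Clearly (i) implies (ii), and (iii) implies (i) by Lemma~\ref{lem:realise}. Assume (ii). Lemma~\ref{lem:rigid} and Theorem~\ref{thm:main}(a) give $h_{B(p)}\le h_{W(p)}=h_{\Theta(p)}$ for all $p$. Since $B$ and $\Theta$ are both bijections,
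\[
\sum_{p}\sum_y h_{B(p)}(y)=\sum_{M\in J_n}\sum_y h_M(y)=\sum_p\sum_y h_{\Theta(p)}(y).
\]
So all the inequalities are equalities, which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $F$ be a tiling bijection. By Theorem~\ref{thm:class}, $\type[F(p)]=W(p)$ for every $p$. By Lemma~\ref{lem:rigid}, $F(p)$ has $s$ in every shaded diamond. If all the $F(p)$ are reduced, their total number of $s$ tiles is $\sum_{M\in J_n}\cro(M)$. By parts (a) and (b), this is the total number of shaded diamonds. So there are no other $s$ tiles, and $F=R$.
\end{proof}

Uniqueness concerns the two tiles of \cite{MM}. It fails if $\id$ is allowed, since any crossing that is not wanted can then be smoothed in either of two ways. For instance, when $n=2$ one may fill $(1,2)$ with $s$, and $(1,1)$ with $\id,e$ from left to right.

\section{Weighted tiles}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
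(a) Write $M\prec M'$ if $\type M<\type M'$, or if the types are equal and $\cro(M)<\cro(M')$. This is a strict partial order on $J_n$.

Expand the vector $v_p$ attached to $p$ as a sum over extended fillings $F$ with no $s$ in an unshaded diamond. The filling $R(p)$ has no loops by Lemma~\ref{lem:strip}, so it contributes a unit times $\Theta(p)$. Let $F\neq R(p)$ be another term. By Lemma~\ref{lem:rigid}, $\type[F]\le W(p)=\type\Theta(p)$. If equality holds, the same lemma shows that $F$ is obtained from $R(p)$ by changing a nonempty set of $s$ tiles to $\id$. Then $\cro([F])<\cro\Theta(p)$, by \eqref{eq:cr} and Theorem~\ref{thm:main}(b). In either case $[F]\prec\Theta(p)$. Thus
\[
v_p\in K^\times\,\Theta(p)+\sum_{M\prec\Theta(p)}K\,M .
\]
As $\Theta$ is a bijection, the $v_p$ form a basis.

(b) By Theorem~\ref{thm:main}(c), $F$ differs from $R$ only by having $s$ in some unshaded diamonds. Let $I\ne\varnothing$ be the set of pairs (path, diamond) at which this happens. For each $t\in I$, replace that tile by $s+c_te$, where the $c_t$ are independent variables. Let $\Delta$ be the determinant of the matrix whose rows express the resulting vectors in the basis $J_n$.

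Each variable occurs in only one row, so $\Delta$ has degree at most one in each variable. No loops occur, by Lemma~\ref{lem:strip}. The constant term of $\Delta$ is the determinant of the permutation matrix of $p\mapsto[F(p)]$. The coefficient of $\prod_{t\in I}c_t$ is the determinant of the permutation matrix of $\Theta$. Both are $\pm1$, so $\Delta$ is not constant.

Choose a minimal nonempty $I'\subseteq I$ such that $\prod_{t\in I'}c_t$ has a nonzero coefficient $\gamma$. Setting the other variables to $0$ leaves $\Delta=\pm1+\gamma\prod_{t\in I'}c_t$. This has a zero with all $c_t\in K$.
\end{proof}

\section{Consequences}

\begin{corollary}\label{cor:rubey}
Let $n\ge3$. No bijection $\G_n\to J_n$ defined by fillings or extended fillings takes the number of overhang steps to $\nes$, or to $\cro$. In particular, the bijections of Rubey and Poznanovi\'c, and their mirror images, cannot be defined in this way.
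\end{corollary}

\begin{proof}
Let $p$ have $(i_1,i_2,i_3)=(1,3,1)$ and $i_k=2k-1$ for $k>3$. It has three overhang steps, and $W(p)=\U\U\D\U\D\D(\U\D)^{n-3}$. By Theorem~\ref{thm:class} and \eqref{eq:area}, its image has $\cro+\nes=2$. The paths of \cite{R,P} become overhang paths after a rotation by $45^\circ$ and a rescaling. Their north steps, which those bijections send to nestings, become overhang steps.
\end{proof}

\begin{corollary}
For a Dyck word $W$ put $N(W)=\prod_a h_W(a)$, where $a$ runs over the positions of the $\U$'s. Exactly $\prod_W N(W)!$ bijections $\G_n\to J_n$ can be defined by fillings, and exactly $\prod_W (N(W)-1)!$ of them extend the classical bijection. The products are over the Dyck words of length $2n$.
\end{corollary}

\begin{proof}
Choosing partners for the openers from right to left shows that there are $N(W)$ diagrams of type $W$. Exactly one of them is noncrossing. By Theorem~\ref{thm:main}(a) there are also $N(W)$ paths with $W(p)=W$, and exactly one of them is a Dyck path. Now apply Theorem~\ref{thm:class}.
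\end{proof}

The classical bijection is also the first level of a hierarchy. Define the \emph{depth} of $p$ to be the largest size of a set $X\subseteq[n]$ such that, for all $j<k$ in $X$, the ray from the $j$th up-step passes through a diamond of strip $k$. The paths of depth one are the Dyck paths.

\begin{corollary}
There is a tiling bijection that, for all $d\geq 1$ simultaneously, maps the paths of depth at most $d$ onto the diagrams with no $d+1$ pairwise crossing arcs. For $d=1$ it restricts to the classical bijection.
\end{corollary}

\begin{proof}
Fill $p$ with $s$ only. By Lemma~\ref{lem:strip}, strip $k$ adds an arc $\alpha_k=(i_k,2k)$ and keeps the old endpoints in order. The opener of $\alpha_j$ follows the $j$th ray. So this ray passes through a diamond of strip $k$ exactly when $\alpha_j$ is nested inside $\alpha_k$. The depth of $p$ is therefore the largest number of pairwise nested arcs of $\sigma(p)$.

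By \cite[Theorem 1]{CDDSY}, there is a type-preserving bijection $\tau$ of $J_n$ that exchanges the largest number of pairwise nested arcs with the largest number of pairwise crossing arcs. Since $\type\sigma(p)=W(p)$, Theorem~\ref{thm:class} shows that $\tau\sigma$ is defined by fillings. It sends a Dyck path $p$ to the noncrossing diagram of type $W(p)$, which is its classical image.
\end{proof}

Finally, we measure the saving over the Marsh--Martin filling.

\begin{corollary}\label{cor:three}
For uniformly random $p\in\G_n$, the expected number of crossing tiles is $n(n-1)/6$ for $R(p)$. For the Marsh--Martin filling it is $n(n-1)/2-O(n^{3/2})$.
\end{corollary}

\begin{proof}
For $n\geq 2$, a uniformly random matching has on average $\binom{2n}{4}/((2n-1)(2n-3))=n(n-1)/6$ crossings. The first claim follows from Theorem~\ref{thm:main}, the case $n=1$ being trivial.

The Marsh--Martin filling has $\sum_k(r_k-t_k)$ crossing tiles. The $r_k$ are independent and uniform on $\{0,\dots,2k-2\}$, so $\mathbb E\sum_k r_k=n(n-1)/2$. By \eqref{eq:root}, the event $t_k\ge m$ requires $m<k$ and $r_{k-j}\ge m-j$ for $0\le j<m$. Its probability is thus zero for $m\ge k$, and otherwise at most
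\[
\prod_{j=0}^{m-1}\Bigl(1-\frac{m-j}{2k}\Bigr)\le \exp\Bigl(-\frac{m^2}{4k}\Bigr).
\]
Hence $\mathbb E\,t_k\le\int_0^\infty \exp(-u^2/(4k))\,du=\sqrt{\pi k}$. Summing over $k$ gives the second claim.
\end{proof}

\end{document}
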